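# Deterministic Hermitian diagonalization by bisecting the QR iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobczyk proved that, in the real RAM model, a symmetric tridiagonal matrix can be diagonalized deterministically in $O(n^2\,\mathrm{polylog}(n/\varepsilon))$ operations, and a Hermitian matrix in $O(n^\omega\log n+n^2\,\mathrm{polylog}(n/\varepsilon))$ operations. The proof is a long error analysis of a divide-and-conquer eigensolver combined with the fast multipole method. We give a short proof from elementary linear algebra. A bounded potential decreases along the unshifted QR iteration, and an iterate is nearly diagonal whenever the decrease is small. Repeated squaring and bisection find such an iterate. The polylogarithm becomes a single logarithm, and the computed eigenvector matrix is exactly unitary.

## 1. Introduction

We work in the real RAM model of [1]: the operations $+,-,\times,/,\sqrt{\ }$ and comparisons on real numbers are exact and have unit cost. Complex numbers are pairs of reals. We fix any $\omega>2$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. This is the convention of [1], where $n^\omega$ includes an arbitrarily small increase of the exponent. We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm.

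**Theorem 1.** *Let $A$ be an $n\times n$ Hermitian matrix with $\|A\|\le1$, and let $0<\varepsilon<1/2$. A deterministic algorithm computes a unitary matrix $U$ and a real diagonal matrix $\Lambda$ with*
$$\|A-U\Lambda U^*\|\le\varepsilon .$$
*If $A$ is real, so is $U$. The number of operations is*

*(a) $O(n^2\log(n/\varepsilon))$ if $A$ is tridiagonal;*

*(b) $O(n^\omega\log n+n^2\log(1/\varepsilon))$ in general.*

### Previous results

The best deterministic bounds known to us are those of Sobczyk [1, Theorem 1.1 and Corollary 2.1]. They are
$$O\big(n^2\log^{\xi+1}(n/\varepsilon)\big)\qquad\text{and}\qquad O\big(n^\omega\log n+n^2\log^{\xi+1}(n/\varepsilon)\big)$$
for unreduced symmetric tridiagonal matrices and for Hermitian matrices, respectively. The constant $\xi\ge1$ depends on the implementation of the fast multipole method. The computed $U$ satisfies $\|U^*U-I\|\le\varepsilon/n^2$.

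Earlier, Pan and Chen [2] computed the eigenvalues in nearly matrix multiplication time. Banks, Garza-Vargas, Kulkarni and Srivastava [3] gave a randomized diagonalization algorithm that uses $O(n^\omega\log^2(n/\varepsilon))$ operations and works in finite precision. Shah [4] reduced the precision needed in the Hermitian case.

Two recent deterministic results are related. Colbrook [5] diagonalizes arbitrary matrices, up to a small perturbation, in $O(n^3\,\mathrm{polylog}(n/\varepsilon))$ exact operations. Zhu and Nie [6] use eigenvector localization and an eigenvalue solver to find a small diagonal perturbation that separates the eigenvalues of a tridiagonal matrix.

### What is new

Theorem 1 implies both results of [1] stated above, with a smaller operation count and no loss of orthogonality. Our main contribution is the proof.

The proof in [1] analyzes the algorithm of Gu and Eisenstat [7], and occupies Section 2 and Appendices A–C of that paper. It needs:

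- the fast multipole method for three kernels;
- a deflation procedure;
- separation bounds and a root finder for the secular equation;
- a perturbation analysis of an inverse eigenvalue problem;
- error bounds for the eigenvectors, propagated through a recursion.

We need none of these. Part (a) follows from one inequality (Lemma 2), a bisection, and two three-term recurrences. Every intermediate quantity is exact, so there are no errors to propagate. Part (b) follows, as in [1], from Schönhage's reduction to tridiagonal form [8]. We include a short proof of that reduction, so fast matrix multiplication is the only imported result in the proof of Theorem 1.

In Section 5 we recover the SVD theorem of [1]. We also remove the condition number from the cost of the backward-error SVD, which addresses Question 2 in [1, Section 5].

### Sources of the ideas

The relation between the QR iteration and matrix powers is classical [9]. Monotonicity of partial traces along such iterations goes back to Rutishauser [10]; see also Lagarias [11], and Brockett [12] for weighted traces as potentials. Jumping ahead by repeated squaring goes back to Rutishauser and Bauer [13]. The second recurrence in Section 3 is that of Lanczos [14], and Section 4 uses Keller-Gehrig's doubling method [15]. Zhu and Nie [6] also locate a good parameter by repeatedly halving an interval, for a different function.

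We have not seen the following step elsewhere: turning the monotonicity into a bound that is independent of eigenvalue gaps, and then bisecting on the *iteration number*.

### Scope

We prove the complexity theorem with a different algorithm, and make no claim about the Gu–Eisenstat algorithm itself. Like the diagonalization theorems of [1], ours is a statement about exact arithmetic. Our algorithm forms very ill-conditioned matrix powers and is not intended for floating point. We do not treat the separate finite-precision results of [1].

## 2. The algorithm

Put $B=A+2I$, so that $I\preceq B\preceq 3I$. For each integer $t\ge0$, let
$$B^t=Q_tR_t$$
be the QR factorization, with $Q_t$ unitary and $R_t$ upper triangular with positive diagonal. (The matrix $Q_t^*BQ_t$ is the $t$-th iterate of the unshifted QR algorithm.) Define
$$\Phi(t)=\sum_{j=1}^n j\,\|BQ_te_j\|^2,\qquad\qquad \operatorname{off}(M)=\sum_{i\ne j}|M_{ij}|^2 .$$
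Since $\|B\|\le3$, we have $0\le\Phi(t)\le 9n^2$.

**Lemma 2.** *For every $t\ge0$,*
$$\operatorname{off}(Q_t^*AQ_t)\le 2\big(\Phi(t)-\Phi(t+1)\big).$$

*Proof.* Consider the three matrices
$$C=Q_t^*BQ_t,\qquad C'=Q_{t+1}^*BQ_{t+1},\qquad R=Q_{t+1}^*BQ_t .$$
From $BQ_tR_t=Q_{t+1}R_{t+1}$ we get $R=R_{t+1}R_t^{-1}$, so $R$ is upper triangular. Column $j$ of $R$ has norm $\|BQ_te_j\|$, and row $i$ has norm $\|BQ_{t+1}e_i\|$. Therefore
$$\Phi(t)-\Phi(t+1)=\sum_{i\le j}(j-i)\,|R_{ij}|^2\ \ge\ \operatorname{off}(R).$$
The Cauchy–Schwarz inequality for the inner product $x^*By$ gives
$$2|R_{jj}|^2\le 2\,C_{jj}C'_{jj}\le (C_{jj})^2+(C'_{jj})^2 .$$
The matrices $C$, $C'$ and $R$ all have Frobenius norm $\|B\|_F$. Summing over $j$ and subtracting from $2\|B\|_F^2$ gives
$$2\operatorname{off}(R)\ge\operatorname{off}(C)+\operatorname{off}(C')\ge\operatorname{off}(C).$$
Finally, $C=Q_t^*AQ_t+2I$ has the same off-diagonal entries as $Q_t^*AQ_t$. ∎

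So $\Phi$ is nonincreasing, and it suffices to find one step at which it drops by at most $\varepsilon^2/2$. Let $K$ be the least integer with $2^K\ge18n^2/\varepsilon^2$. Then $K=O(\log(n/\varepsilon))$.

**Algorithm.**

1. Compute and store $B,B^2,B^4,\dots,B^{2^K}$ by repeated squaring. Compute $\Phi(0)$ and $\Phi(2^K)$.
2. Start with the interval $[0,2^K]$ and halve it $K$ times, as follows. For the current interval $[s,s+2^k]$ we know $B^s$ and the values of $\Phi$ at both ends. At the midpoint $p=s+2^{k-1}$, compute $B^p=B^sB^{2^{k-1}}$, then $Q_p$, then $\Phi(p)$. Keep the half over which $\Phi$ drops less, breaking ties arbitrarily.
3. Let $[t,t+1]$ be the final interval. Return $U=Q_t$ and the diagonal part $\Lambda$ of $U^*AU$.

**Correctness.** The drop of $\Phi$ over the initial interval is at most $9n^2$, and each round at least halves it. Hence $\Phi(t)-\Phi(t+1)\le9n^2/2^K\le\varepsilon^2/2$. By Lemma 2,
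$$\|A-U\Lambda U^*\|^2\le\|U^*AU-\Lambda\|_F^2=\operatorname{off}(U^*AU)\le\varepsilon^2 .$$

**Cost.** The algorithm performs $O(K)$ tasks of three kinds:

- (i) multiply two powers of $B$;
- (ii) compute $Q_t$ from $B^t$;
- (iii) form $BQ_t$, and from it obtain $\Phi(t)$ or the diagonal of $Q_t^*AQ_t$.

## 3. Tridiagonal matrices: proof of Theorem 1(a)

Let $A$ be tridiagonal. Conjugating by a diagonal unitary matrix (a matrix of signs if $A$ is real) makes the off-diagonal entries real and nonnegative. Zero off-diagonal entries split $A$ into diagonal blocks, which we treat separately. The total error is then the largest error of a block, and the squares of the block sizes sum to at most $n^2$.

We may therefore assume that $B$ is real, with diagonal entries $a_j$ and subdiagonal entries $b_j=B_{j+1,j}>0$. It suffices to do each of the three tasks in $O(n^2)$ operations. Applying $B$ to a vector costs $O(n)$, which settles task (iii). In the recurrences below, $1\le j<n$, and terms with index $0$ are omitted.

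**Task (i).** We have $b_je_{j+1}=(B-a_jI)e_j-b_{j-1}e_{j-1}$. Any power $X$ of $B$ commutes with $B$, so its columns $x_j=Xe_j$ satisfy the same recurrence:
$$b_jx_{j+1}=(B-a_jI)x_j-b_{j-1}x_{j-1}.$$
To compute $X=B^rB^s$, obtain $x_1=B^r(B^se_1)$ by one matrix–vector product. The recurrence then gives each further column in $O(n)$ operations.

**Task (ii).** Since $Q_t=B^tR_t^{-1}$, we have
$$C:=Q_t^{\top}BQ_t=Q_t^{-1}BQ_t=R_tBR_t^{-1}.$$
As $R_t$ is upper triangular and $B$ is tridiagonal, $C_{ij}=0$ for $i>j+1$, and
$$C_{j+1,j}=b_j\,(R_t)_{j+1,j+1}/(R_t)_{jj}>0 .$$
Being symmetric, $C$ is tridiagonal. Write $q_j$ for the columns of $Q_t$. Column $j$ of the identity $BQ_t=Q_tC$ reads
$$C_{j+1,j}\,q_{j+1}=Bq_j-(q_j^{\top}Bq_j)\,q_j-(q_{j-1}^{\top}Bq_j)\,q_{j-1}.$$
Start from $q_1=B^te_1/\|B^te_1\|$. Each $q_{j+1}$ is obtained by normalizing the right-hand side, in $O(n)$ operations.

The total cost is $O(n^2K)=O(n^2\log(n/\varepsilon))$. ∎

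## 4. Dense matrices: proof of Theorem 1(b)

**Lemma 3** (Schönhage [8]). *For a Hermitian $n\times n$ matrix $A$, a unitary matrix $W$ such that $W^*AW$ is tridiagonal can be computed in $O(n^\omega\log n)$ operations. If $A$ is real, so is $W$.*

To prove Theorem 1(b), apply part (a) to $W^*AW$ and multiply the resulting unitary matrix on the left by $W$. The cost is
$$O\big(n^\omega\log n+n^2\log(n/\varepsilon)\big)=O\big(n^\omega\log n+n^2\log(1/\varepsilon)\big).$$
For completeness we prove Lemma 3, by the method of Keller-Gehrig [15].

**Fast Gram–Schmidt.** For a matrix $X$, let $\mathrm{GS}(X)$ be the matrix whose $j$-th column is the normalized component of the $j$-th column of $X$ orthogonal to the earlier columns. If that component vanishes, the column is zero. Then
$$\mathrm{GS}([X_1,X_2])=\big[\,Y,\ \mathrm{GS}\big(X_2-Y(Y^*X_2)\big)\big],\qquad\text{where } Y=\mathrm{GS}(X_1).$$
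Suppose $X$ has $n$ rows and at most $2n$ columns. Pad it with zero columns until their number is a power of two, and split evenly. With $p$ columns, the two products cost $O(np^{\omega-1})$, by cutting the factors into square blocks. The cost thus satisfies $G(p)\le2G(p/2)+O(np^{\omega-1})$ and $G(1)=O(n)$. Since $\omega>2$, computing $\mathrm{GS}(X)$ costs $O(n^\omega)$.

*Proof of Lemma 3.* Order the pairs $(i,j)$, with $1\le i\le n$ and $j\ge0$, lexicographically. Attach the vector $A^je_i$ to the pair $(i,j)$. Call a pair a *pivot* if its vector is not in the span of the vectors of the earlier pairs. This is the greedy choice of a basis from a spanning list. So there are exactly $n$ pivots, and their vectors $v_1,\dots,v_n$, taken in order, form a basis.

Multiplication by $A$ corresponds to the order-preserving map $(i,j)\mapsto(i,j+1)$. Hence if $(i,j)$ is not a pivot, neither is $(i,j+1)$. In particular, every pivot has $j<n$.

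If $v_k$ is attached to the pivot $(i,j)$, then $Av_k$ is attached to the very next pair. It therefore equals $v_{k+1}$ or lies in the span of $v_1,\dots,v_k$. So $A$ maps $\operatorname{span}(v_1,\dots,v_k)$ into $\operatorname{span}(v_1,\dots,v_{k+1})$ for each $k<n$. For $W=\mathrm{GS}([v_1,\dots,v_n])$, the matrix $W^*AW$ thus vanishes below its subdiagonal. Being Hermitian, it is tridiagonal.

It remains to find the pivots. For $r=1,2,4,\dots$ we maintain $A^r$ and a set $S$ of at most $n$ pairs, together with their vectors, such that $S$ contains every pivot with $j<r$. Initially $S=\{(i,0):1\le i\le n\}$. To double $r$:

1. Add the pair $(i,j+r)$ for each $(i,j)\in S$. One multiplication by $A^r$ gives the new vectors. The enlarged set contains every pivot with $j<2r$, because $(i,j-r)$ is a pivot whenever $(i,j)$ is a pivot and $j\ge r$.
2. Sort these at most $2n$ pairs, apply $\mathrm{GS}$ to their vectors, and discard the pairs that give zero columns. No pivot is discarded, and at most $n$ pairs remain.
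3. Square $A^r$.

Once $r\ge n$, the set $S$ contains all $n$ pivots, and hence nothing else. There are $O(\log n)$ rounds, each of cost $O(n^\omega)$. ∎

**Remark.** With fast Gram–Schmidt, each task of Section 2 costs $O(n^\omega)$ on a dense matrix. So the algorithm of Section 2 diagonalizes any Hermitian matrix in $O(n^\omega\log(n/\varepsilon))$ operations without any reduction to tridiagonal form. Lemma 3 is needed only when $1/\varepsilon$ is superpolynomial in $n$.

## 5. The singular value decomposition

For $m\ge n$, let $\mu\ge mn$ bound the cost of multiplying an $n\times m$ by an $m\times n$ matrix, and of multiplying an $m\times n$ by an $n\times n$ matrix. For $m=n^k$ one can take $\mu=O(n^{\omega(1,k,1)})$ in the notation of [1], since the exponent of rectangular matrix multiplication is invariant under permuting the three dimensions [16].

**Corollary 4.** *Let $M\in\mathbb C^{m\times n}$ with $m\ge n$ and $\|M\|\le1$, and let $0<\varepsilon<1/2$. One can deterministically compute a unitary $V$, a nonnegative diagonal $\Sigma$, and an $m\times n$ matrix $\widetilde U$ with $\|\widetilde U^*\widetilde U-I\|\le\varepsilon$, with either of the following guarantees.*

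*(a) If the smallest singular value $\sigma$ of $M$ is positive, then $M=\widetilde U\Sigma V^*$ exactly, and $\Sigma$ has positive diagonal. The cost is $O(\mu+n^\omega\log n+n^2\log\frac1{\varepsilon\sigma})$, and $\sigma$ need not be known.*

*(b) For arbitrary $M$, $\|M-\widetilde U\Sigma V^*\|\le\varepsilon$. The cost is $O(\mu+n^\omega\log n+n^2\log\frac1\varepsilon)$.*

*Proof.* Use Lemma 3 to compute a tridiagonal matrix $T=W^*M^*MW$. Given $0<\tau\le\varepsilon/(2n)$, apply Theorem 1(a) to $T$ with accuracy $\varepsilon\tau^2$. This costs $O(n^2\log(1/\tau))$ and gives $U$ and $\Lambda$. With $V=WU$,
$$\|(MV)^*(MV)-\Lambda\|\le\varepsilon\tau^2 .$$
Call an index $j$ *large* if $\Lambda_{jj}\ge\tau^2$, and permute so that the large indices come first. Split $MV=[Y_1,Y_2]$ and $\Lambda=\Lambda_1\oplus\Lambda_2$ accordingly, and put $U_1=Y_1\Lambda_1^{-1/2}$. Then
$$\|U_1^*U_1-I\|\le\varepsilon,\qquad \|Y_2\|^2\le\tau^2+\varepsilon\tau^2\le\varepsilon^2 .$$

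(a) Start with $\tau=\varepsilon/(2n)$, and square $\tau$ until every index is large. Since $\Lambda_{jj}\ge\sigma^2-\varepsilon\tau^2$, this happens at the latest when $\tau\le\sigma/2$. So the last $\tau$ is at least $\min\{\varepsilon/(2n),\sigma^2/4\}$. The cost bounds of the trials grow geometrically and sum to $O(n^2\log\frac n{\varepsilon\sigma})$. Form $V$ and $MV$ only after the last trial, and return $\widetilde U=U_1$ and $\Sigma=\Lambda^{1/2}$.

(b) Take $\tau=\varepsilon/(2n)$. Let $r$ be the number of large indices, and let $Z$ consist of the first $n$ rows of $U_1$. Among the last $n$ columns of $\mathrm{GS}([Z,I_n])$, at least $n-r$ are nonzero. Pad $n-r$ of them with zeros to length $m$. This gives a matrix $U_2$ with $U_2^*U_2=I$ and $U_1^*U_2=0$. Return $\widetilde U=[U_1,U_2]$ and $\Sigma=\Lambda_1^{1/2}\oplus0$. Then $MV-\widetilde U\Sigma=[0,Y_2]$ has norm at most $\varepsilon$. ∎

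Part (a) implies [1, Theorem 1.2]. The conclusion of that theorem requires full column rank, and its hypothesis $\|M\|\ge n^{-c}$ gives $1/\sigma\le n^c\kappa(M)$, where $\kappa(M)$ is the condition number.

In both parts, the polar factor $P$ of $\widetilde U$ satisfies $P^*P=I$ and $\|\widetilde U-P\|\le\varepsilon$. Since $\|\Sigma\|\le2$, also $\|M-P\Sigma V^*\|\le3\varepsilon$. After rescaling $\varepsilon$, part (b) therefore solves the backward-error SVD problem [1, Problem 1.1(iii)] at a cost independent of $\kappa(M)$.
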